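\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\ft{\mathfrak t}

\begin{document}

\title[The Witten genus of biquotients]{Gauge Families of Dirac Operators and the Witten Genus of Biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

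\begin{abstract}
We prove Stolz's conjecture on the Witten genus for all biquotients, and for all quotients of cohomogeneity one manifolds by freely acting subgroups. More generally, let a compact connected Lie group $G$ act on a closed manifold $N$, and let a closed subgroup $H$ act freely, with $M=N/H$ spin and $p_1(M)=0$ rationally. We show that the Witten genus of $M$ vanishes as soon as one orbit of the commutator subgroup of $G$ is not contained in an orbit of $H$. No group is required to act on $M$ itself. The proof attaches a level to each simple factor of $G$, and couples a Dirac operator to a constant gauge potential chosen by comparing this level with the dual Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a problem about Ricci curvature. The Witten genus of a closed oriented manifold $M$, with formal Pontryagin roots $\pm y_a$, is the power series
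$$\varphi_W(M)=\int_M\prod_a\frac{y_a}{\sigma(y_a)},\qquad
\sigma(x)=2\sinh\frac x2\,\prod_{n\geq1}\frac{(1-q^ne^{x})(1-q^ne^{-x})}{(1-q^n)^2}.$$
It was introduced in \cite{Wi} as the index of a formal Dirac operator on the loop space of $M$. If $M$ is string, that is, spin with $\frac12p_1(M)=0$, then it is a modular form. Stolz \cite{St}, and independently H\"ohn, conjectured that $\varphi_W(M)=0$ for every closed string manifold of positive Ricci curvature. The Lichnerowicz formula accounts for the constant term only, which is enough in dimensions below $24$.

The evidence for the conjecture comes from classes of examples. The Witten genus vanishes on string complete intersections by a computation of Landweber and Stong \cite{HBJ}, and on string bundles with homogeneous fibre and semisimple structure group \cite{St}. From Liu's vanishing theorem \cite{L}, Dessai and H\"ohn deduced that it vanishes on string manifolds with a non-trivial $SU(2)$-action, and this also leads to the case of cohomogeneity one; see the survey \cite{D2}. Wiemeler has treated actions of tori of dimension larger than $b_2(M)$ \cite{W1}, as well as toric Fano manifolds and non-negatively curved torus manifolds \cite{W2}.

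A large supply of further examples is obtained by taking quotients. A \emph{biquotient} is the quotient of a compact connected Lie group $L$ by a closed subgroup of $L\times L$ acting freely by left and right translations. Schwachh\"ofer and Tuschmann \cite{ST} proved that every biquotient with finite fundamental group has a metric of positive Ricci curvature. They proved the same for the quotient of a cohomogeneity one $G$-manifold by a freely acting closed subgroup $H\subset G$. As far as we know, Stolz's conjecture has remained open for both classes. The difficulty is that $G$ does not act on the quotient. Only the normalizer of $H$ does, and its action may well be abelian or finite. We show that the symmetry which is lost in the quotient can nevertheless be used. Write $G'$ for the commutator subgroup of $G$.

\begin{theorem}\label{main}
Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $N$, and let $H\subset G$ be a closed subgroup which acts freely. Suppose that $M=N/H$ is spin and that $p_1(M)=0$ in $H^4(M,\QQ)$. If some $G'$-orbit is not contained in an $H$-orbit, then $\varphi_W(M)=0$.
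\end{theorem}

For $H=1$ this is the theorem on $SU(2)$-actions quoted above. For general $H$ it settles the conjecture for both classes of \cite{ST}.

\begin{theorem}\label{stolz}
The Witten genus vanishes on every string biquotient of positive dimension. It also vanishes on every string manifold $N/H$ of positive dimension, where $N$ is a closed connected cohomogeneity one manifold of a compact connected Lie group $G$, and $H\subset G$ is a closed subgroup acting freely.
\end{theorem}

The proof has a parallel in the work of Hekmati and Mickelsson \cite{HM}, which extends the loop group construction of \cite{Mi,FHT}. There a cubic Dirac operator is coupled to a gauge potential $A$. The resulting family $\mathbb D_A$ is equivariant for a projective representation of the gauge group, whose level has been shifted by the spin module. One may take $A$ diagonal, and the energy of the vacuum is then a quadratic function of $A$ governed by the shifted level. For a loop group the shift is the dual Coxeter number $h^\vee$, and no cocycles exist at levels between $0$ and $h^\vee$. This is how \cite{HM} explains the failure of the construction for the restricted unitary group.

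We work with characters, so that no operator in infinite dimensions has to be constructed. The equivariant Pontryagin class of $N$ assigns a level to each simple factor of $G$. A constant diagonal potential $A$ does not act on $M$, but it acts on a flag bundle over $M$, and so defines a family of indices whose value at the origin is a multiple of $\varphi_W(M)$. Large gauge transformations shift the energy by a quadratic expression in $A$. If the shift is positive and the same at all fixed points, the family vanishes. The analysis behind this last step is Liu's \cite{L}. The new part of the argument is the choice of $A$. For levels strictly between $0$ and $h^\vee$, it is found on $G\times N$, where the levels of left and right translations add up to $h^\vee$. For levels outside $[0,h^\vee]$, we take a coroot. Freeness of the $H$-action then allows only two opposite values of the shift, and a comparison of Killing forms excludes the negative one.

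The paper is arranged as follows. In Section 2 we define the level and establish its sign properties. In Section 3 we prove the vanishing criterion for the family of indices. Section 4 contains the choice of the potential and the proof of Theorem \ref{main}. In Section 5 we deduce Theorem \ref{stolz}.

\section{The level of a group action}

Cohomology has rational coefficients throughout. We normalize the exponential map so that its kernel on a Cartan subalgebra is the lattice of cocharacters, and we regard weights as real linear forms. For an orthogonal module $U$ of a compact Lie algebra $\fl$, let $B_U$ be the invariant quadratic form on $\fl$ given on a Cartan subalgebra by $\sum\mu(u)^2$, with one term for each pair $\pm\mu$ of weights. It is a positive multiple of $-\operatorname{tr}_U u^2$. Hence it is additive in $U$, non-negative, and zero exactly on the elements which act trivially. For a compact connected group $L$ we identify $H^4(BL)$ with the rational invariant quadratic forms on $\fl$, so that $p_1(U)=B_U$. The polarization of a quadratic form $Q$ is written $Q(u,v)$.

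\begin{definition}
A \emph{presentation} of $M$ is a triple $(N,G,H)$ as in Theorem \ref{main}, with $H$ connected and $M=N/H$. It is \emph{essential} if $\fg'\cdot p\not\subset\fh\cdot p$ in $T_pN$ for some $p\in N$. A \emph{level} of the presentation is a rational invariant quadratic form $Q$ on $\fg$ whose image in $H^4_G(N)$ is $p_1^G(N)$, and which satisfies $Q|_{\fh}=B_{\fh}$.
\end{definition}

Since $G'$ is connected, a presentation is essential precisely when some $G'$-orbit is not contained in an $H$-orbit.

\begin{proposition}\label{exist}
If $M$ has an essential presentation and $p_1(M)=0$, then some finite cover of $M$ has an essential presentation which admits a level.
\end{proposition}

\begin{proof}
Replace $G$ by the subgroup $G'H$, which has the same commutator subgroup. Then the restriction $H^2(BG)\to H^2(BH)$ is injective. Let $d_r$ and $d_r'$ be the differentials in the Serre spectral sequences of the Borel constructions $N_G\to BG$ and $N_H\to BH$.

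We first arrange that $d_2$ vanishes on $H^1(N)$. For a closed invariant 1-form $\omega$, the class $d_2[\omega]$ is, up to sign, the linear form on $\fg$ obtained by evaluating $\omega$ on fundamental vector fields. Suppose it is non-zero for some $\omega$, which we may take with integral periods. Integrating $\omega$ gives a map $f\colon N\to\RR/\ZZ$, equivariant for a non-trivial character $\zeta$ of $G$. As $G=G'H$, the restriction of $\zeta$ to $H$ is surjective, and $f$ is a submersion. Let $N_1$ be a component of $f^{-1}(0)$ and $H_1$ the identity component of $H\cap\ker\zeta$. Then $(N_1,G'H_1,H_1)$ presents a finite cover of $M$. It is essential, because the set of points with $\fg'\cdot p\not\subset\fh\cdot p$ is $H$-invariant and $N_1$ meets every $H$-orbit. Since $\dim N_1<\dim N$, after finitely many steps $d_2$ vanishes on $H^1(N)$. By naturality so does $d'_2$.

The tangent bundle of $N$ is the sum of the pullback of $TM$ and the product bundle with fibre $\fh$. Therefore $p_1^H(N)$ is the image of $B_\fh\in H^4(BH)$, and $p_1(N)=0$. So $p_1^G(N)$ has filtration degree at least two. Represent its leading term by $\pi\in H^2(BG)\otimes H^2(N)$. The restriction of $\pi$ to $H$ is zero in the limit term, so it equals $d_2'y$ for some $y\in H^3(N)$. By injectivity $\pi=d_2y$. Hence $p_1^G(N)$ is the image of some $Q\in H^4(BG)$.

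The form $Q|_\fh-B_\fh$ maps to zero in $H^4_H(N)$. Since $d_2'$ vanishes on $H^1(N)$ and the odd columns are zero, this form equals $d_4'y'$ for some $y'\in H^3(N)$ with $d_2'y'=0$. By injectivity again $d_2y'=0$. Thus $d_4y'\in H^4(BG)$ is defined, and $Q-d_4y'$ is a level.
\end{proof}

Let $\fg_j$ be the simple ideals of $\fg'$ and $h_j^\vee$ their dual Coxeter numbers. Write $|u|_j$ for the length of the $\fg_j$-component of $u\in\fg$ in the basic inner product, so that $B_{\fg_j}=h_j^\vee|\cdot|_j^2$. A level has the form
$$Q=Q_0+\sum_j m_j|\cdot|_j^2,$$
where $Q_0$ factors through $\fg/\fg'$. We call $m_j\in\QQ$ the level of $\fg_j$. If $\fk$ is the isotropy algebra of a point $p\in N$ and $\nu$ is the slice representation, then $T_pN=\fg/\fk\oplus\nu$. Restricting $p_1^G(N)$ to $p$ gives
\begin{equation}\label{iso}
Q=B_\fg-B_\fk+B_\nu\qquad\text{on }\fk .
\end{equation}

Let $\bar m_j$ be the point of the interval $[0,h_j^\vee]$ nearest to $m_j$, and put
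$$\bar Q=\sum_j\bar m_j|\cdot|^2_j,\qquad R=Q-\bar Q=Q_0+\sum_j(m_j-\bar m_j)|\cdot|_j^2 .$$

\begin{lemma}\label{sign}
We have $R\leq0$ on $\fh$, and $R\geq0$ on every isotropy algebra $\fk$.
\end{lemma}

\begin{proof}
The centre and the simple ideals of a compact Lie algebra $\fl\subset\fg$ are mutually orthogonal for any invariant form, so we can treat them one at a time. The simple ideals lie in $\fg'$, where $Q_0=0$. If a simple ideal $\fl_1$ projects non-trivially to $\fg_j$, then $\fg_j$ contains a copy of the adjoint module of $\fl_1$, and so $B_\fl\leq B_{\fg_j}$ on $\fl_1$.

On $\fh$ we have $R=B_\fh-\bar Q$ with $\bar Q\geq0$. This is non-positive on the centre. On a simple ideal which projects non-trivially to some $\fg_j$ with $m_j>h_j^\vee$, we have $\bar Q\geq B_{\fg_j}\geq B_\fh$. On any other simple ideal, only terms with $m_j-\bar m_j\leq0$ contribute to $R$.

On $\fk$ we have $R=(B_\fg-\bar Q)-B_\fk+B_\nu$ by \eqref{iso}, with $B_\fg-\bar Q\geq0$. This is non-negative on the centre. On a simple ideal which projects non-trivially to some $\fg_j$ with $m_j<0$, we have $B_\fg-\bar Q\geq B_{\fg_j}\geq B_\fk$. On any other simple ideal, only terms with $m_j-\bar m_j\geq0$ contribute to $R$.
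\end{proof}

Every presentation gives rise to a larger one. Let $\widetilde G=G\times G\times G$ act on $\widetilde N=G\times N$ by
$$(g_1,g_2,g_3)\cdot(g,p)=(g_1gg_2^{-1},g_3p),$$
and let $\widetilde H=\{(h,k,k)\mid h\in H,\ k\in G\}$.

\begin{lemma}\label{double}
The triple $(\widetilde N,\widetilde G,\widetilde H)$ is a presentation of $M$. If $Q$ is a level of $(N,G,H)$, then it has the level
$$\widetilde Q(a,b,c)=Q(a)+(B_\fg-Q)(b)+Q(c).$$
\end{lemma}

\begin{proof}
If $(h,k,k)$ fixes $(g,p)$, then $h=gkg^{-1}$ fixes $gp$, so $h=k=1$. The map $(g,p)\mapsto Hgp$ identifies the quotient with $M$. Restriction to the diagonal identifies $H^4_{G\times G}(G)$ with $H^4(BG)$ and $p_1^{G\times G}(G)$ with $B_\fg$. So this class is represented by $Q(a)+(B_\fg-Q)(b)$, and $\widetilde Q$ represents $p_1^{\widetilde G}(\widetilde N)$. Finally, for $x\in\fh$ and $y\in\fg$ we have $\widetilde Q(x,y,y)=B_\fh(x)+B_\fg(y)$.
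\end{proof}

\begin{example}
Let $SU(2)$ act on the unit sphere $Y$ of $(\CC^2)^{m}\oplus\RR$. Let $G=SU(2)\times SU(2)$ act on $N=Y\times SU(2)$, the second factor by left translations, and let $H$ be the diagonal. The levels are $m$ and $2-m$, while $h^\vee=2$. For $m=1$, $m=2$ and $m\geq3$ they lie inside the interval $[0,h^\vee]$, at its endpoints, and outside it. So each of the three cases of Section 4 occurs.
\end{example}

\section{Families of Dirac operators and spectral flow}

Put $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$. The function $\sigma(x,\tau)$ is entire in $x$, with zeros on the lattice $2\pi i(\ZZ+\ZZ\tau)$. It satisfies the classical identities
\begin{gather}
\sigma(x+2\pi im)=(-1)^m\sigma(x),\qquad
\sigma(x+2\pi im\tau)=(-1)^me^{-mx-\pi im^2\tau}\sigma(x),\label{ell}\\
\sigma(x/\lambda,\tau')=\lambda^{-1}e^{cx^2/(4\pi i\lambda)}\sigma(x,\tau),\label{mod}
\end{gather}
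where $m\in\ZZ$, and $\lambda=c\tau+d$, $\tau'=(a\tau+b)/\lambda$ for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\ZZ)$. For a closed oriented manifold $X$ and a complex vector bundle $V$ with Chern roots $v_k$, set
$$\varphi(X,V)=\int_X\prod_a\frac{y_a}{\sigma(y_a)}\prod_k\sigma(v_k).$$

Let $z$ be the generator of $H^2(BS^1)$. When $\xi=0$, the next statement is Liu's vanishing theorem \cite{L}, in the Spin$^c$ form of \cite{D1}. We need the additional class $\xi$, which plays a role similar to that of the classes on the base in the family theorems of \cite{LM}, and so we give the proof.

\begin{proposition}\label{liu}
Let $S^1$ act on a closed oriented manifold $X$ of even dimension, and let $V$ be an equivariant complex vector bundle such that $TX\oplus V$ is spin. Suppose that
\begin{equation}\label{anom}
p_1^{S^1}(X)-p_1^{S^1}(V)=2z\xi+\kappa z^2,\qquad\kappa>0.
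\end{equation}
Here $\xi\in H^2_{S^1}(X)$ is assumed to be a rational multiple of the Chern class of an equivariant line bundle $\mathcal L$ on which $S^1$ acts trivially over the fixed points. Then $\varphi(X,V)=0$.
\end{proposition}

\begin{proof}
After doubling the action, all weights are even and the action lifts to the spin structure of $TX\oplus V$. Along a component $Y$ of the fixed set, let $\pm y_a$ be the roots of $TY$. Let $n_b+\mu_bz$, with $\mu_b\neq0$, be the equivariant Chern roots of the normal bundle, and let $v_k+s_kz$ be those of $V$. The restriction of $\xi$ lies in $H^2(Y)$. We now treat $z$ as a complex variable and define, for $n\geq0$,
$$\Phi_Y=\prod_a\frac{y_a}{\sigma(y_a)}\,
\frac{\prod_k\sigma(v_k+s_kz)}{\prod_b\sigma(n_b+\mu_bz)},\qquad
F_n(z,\tau)=\sum_Y\int_Y\xi^n\,\Phi_Y .$$
Each $F_n$ is meromorphic and $2\pi i$-periodic in $z$, with poles contained in $2\pi i(\QQ+\QQ\tau)$.

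We claim that there are no poles on the imaginary axis. The spinor bundle of $TX\oplus V$ defines a Dirac operator on $X$. Twist it by $\mathcal L^s$, $s\in\ZZ$, and by
$$\bigotimes_{r\geq1}S_{q^r}(T_\CC X-\dim X)\otimes\Lambda_{-q^r}(V\oplus V^*-2\operatorname{rk}V).$$
By the fixed point formula \cite{AS}, \cite[Chapter 8]{BGV}, the equivariant index at $e^z$ is, up to an overall sign, the $q$-expansion of $\sum_Y\int_Ye^{sc_1(\mathcal L)}\Phi_Y$. The coefficients of this expansion are therefore Laurent polynomials in $e^z$. As $c_1(\mathcal L)$ is nilpotent on each $Y$, the expression is a polynomial in $s$. Separating the powers of $s$, we see that the $q$-coefficients of every $F_n$ are Laurent polynomials in $e^z$.

Let $\mu$ be an upper bound for the $|\mu_b|$. For a suitable polynomial $P$, the function $P(e^z)F_n$ is holomorphic in $(z,q)$ on the region $|q|<e^{-\mu|\operatorname{Re}z|}$. All its Taylor coefficients in $q$ are divisible by $P(e^z)$. So $F_n$ is itself holomorphic on this region, which proves the claim. Evaluating the index at the identity shows also that $F_0(0,\tau)=\varphi(X,V)$.

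On $Y$ the hypothesis \eqref{anom} reads
$$\sum_ay_a^2+\sum_b(n_b+\mu_bz)^2-\sum_k(v_k+s_kz)^2=2z\xi+\kappa z^2 .$$
In particular $\sum\mu_bn_b-\sum s_kv_k=\xi$ and $\sum\mu_b^2-\sum s_k^2=\kappa$. We may assume that there are fixed points, so that $\kappa$ is an integer. With $w=\frac12\dim X-\operatorname{rk}V$, the identities \eqref{ell} and \eqref{mod} give
\begin{align*}
F_n(z+2\pi i\tau,\tau)&=e^{\kappa z+\pi i\kappa\tau}\sum_Y\int_Y\xi^ne^{\xi}\,\Phi_Y,\\
F_n(z/\lambda,\tau')&=\lambda^{w-n}e^{-c\kappa z^2/(4\pi i\lambda)}\sum_Y\int_Y\xi^ne^{-cz\xi/(2\pi i\lambda)}\,\Phi_Y .
\end{align*}

We prove $F_n=0$ by descending induction on $n$. This is clear for $2n>\dim X$. If $F_{n'}=0$ for all $n'>n$, then both sums on the right reduce to $F_n(z,\tau)$. A possible pole can be written as $z_0=2\pi it(c\tau+d)$ with $t\in\QQ$ and $c,d$ coprime. Then $z_0/\lambda$ is imaginary, so by the second formula $z_0$ is not a pole. Thus $F_n$ is entire, and has a convergent expansion $\sum_ra_re^{rz}$. The first formula says that
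$$a_r=q^{\kappa/2-r}a_{r-\kappa}.$$
If some $a_r$ were non-zero, then $|a_{r+l\kappa}|$ would grow faster than any exponential as $l\to\infty$. Hence $F_n=0$.
\end{proof}

\begin{remark}
In the language of \cite{HM}, the variable $z$ is a constant gauge potential on the circle, and $z\mapsto z+2\pi i\tau$ is a large gauge transformation. The recursion for $a_r$ is the resulting spectral flow. For $\kappa>0$ it carries any state to arbitrarily negative energy.
\end{remark}

Now let $(N,G,H)$ be a presentation of $M$. Choose maximal tori $T\subset H$ and $T_G\subset G$ with $T\subset T_G$. Given a cocharacter $A$ of $T_G$, we call a cocharacter $x$ of $T$ a \emph{compensator} for $A$ if the circle generated by $A+x$ fixes some point of $N$.

\begin{proposition}\label{crit}
Let $M$ be spin and let $Q$ be a level. Suppose that for some cocharacter $A$ of $T_G$ there is a rational number $\kappa>0$ such that
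$$Q(A+x)-Q(x)=\kappa$$
for every compensator $x$. Then $\varphi_W(M)=0$.
\end{proposition}

\begin{proof}
We may assume that $\dim M$ is even. Let $X=N/T$ and $V=N\times_T\fh/\ft$, with the complex structure given by a choice of positive roots. Then $\pi\colon X\to M$ has fibre $H/T$, and $TX=\pi^*TM\oplus V$. So $TX\oplus V$ is spin, and integration over the fibre gives
$$\varphi(X,V)=\int_X e(V)\,\pi^*\prod_a\frac{y_a}{\sigma(y_a)}=\chi(H/T)\,\varphi_W(M),$$
where now $\pm y_a$ are the roots of $TM$. The Euler characteristic $\chi(H/T)$ is the order of the Weyl group of $H$, so it is not zero.

The circle generated by $A$ commutes with $T$. It acts on $X$, and we let it act on $V$ through the factor $N$. We have $H^*_{S^1}(X)=H^*_{T\times S^1}(N)$. Write $\mathbf x$ for the coordinate on $\ft$, so that polynomials in $\mathbf x$ and $z$ define classes in this ring. The two defining properties of the level give
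$$p_1^{S^1}(X)=Q(\mathbf x+zA),\qquad p_1^{S^1}(V)=B_\fh(\mathbf x)=Q(\mathbf x).$$
Hence \eqref{anom} holds with
$$\xi=Q(\mathbf x,A)+\tfrac12\big(Q(A)-\kappa\big)z .$$
A multiple of $\xi$ is a character of $T\times S^1$, and so defines an equivariant line bundle on $X$. Let $Tp\in X$ be a fixed point. Since $T$ acts freely, there is a unique cocharacter $x$ of $T$ such that $A+x$ fixes $p$. Restriction to the point $Tp$ replaces $\mathbf x$ by $zx$. It sends $\xi$ to $\frac12\big(Q(A+x)-Q(x)-\kappa\big)z=0$. So Proposition \ref{liu} applies.
\end{proof}

\section{Levels and the dual Coxeter number}

In this section $M$ is spin and $(N,G,H)$ is a presentation with a level $Q$. Let $\ft_j$ be the intersection of $\fg_j$ with the Lie algebra of $T_G$. When we use the presentation of Lemma \ref{double}, we take the maximal torus $T_G^3$ of $\widetilde G$. The compensators then have the form $(x,y,y)$ with $x\in\ft$.

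\begin{proposition}\label{inside}
If $0<m_j<h_j^\vee$ for some $j$, then $\varphi_W(M)=0$.
\end{proposition}

\begin{proof}
Write $m=m_j$ and $h=h_j^\vee$. Choose a non-zero $u\in\ft_j$ such that
$$A=\big(0,\,mu,\,-(h-m)u\big)$$
is a cocharacter of $T_G^3$. On the second and third copies of $\fg_j$, the form $\widetilde Q$ has levels $h-m$ and $m$. Hence $A$ is $\widetilde Q$-orthogonal to all $(x,y,y)$, and $\widetilde Q(A)=hm(h-m)|u|_j^2>0$. Apply Proposition \ref{crit} to $(\widetilde N,\widetilde G,\widetilde H)$ with $\kappa=\widetilde Q(A)$.
\end{proof}

For levels outside the interval we take $A$ to be a coroot. Its compensators are severely restricted by the freeness of the action of $T$.

\begin{lemma}\label{coroot}
If $\alpha$ is a root of $G$ and $x$ is a compensator for $\alpha^\vee$, then $\alpha(x)+1=\pm1$.
\end{lemma}

\begin{proof}
Put $d=-1-\alpha(x)\in\ZZ$. The reflection $s_\alpha$ is realized by an element of $G$. Therefore the circle generated by
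$$s_\alpha(\alpha^\vee+x)=d\alpha^\vee+x$$
also fixes a point of $N$. If $d=0$, then $x$ fixes a point, so $x=0$, which contradicts $\alpha(x)=-1$. If $d\neq0$, this circle contains the element $\exp(\alpha^\vee+x/d)=\exp(x/d)$ of $T$. This element has a fixed point, so it is the identity. Thus $x/d$ is a cocharacter, and $d$ divides $\alpha(x)=-1-d$. Hence $d=\pm1$.
\end{proof}

\begin{proposition}\label{outside}
If $m_j<0$ or $m_j>h_j^\vee$ for some $j$, then $\varphi_W(M)=0$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a root of $\fg_j$, let $x$ be a compensator for $\alpha^\vee$, and put $\varepsilon=\alpha(x)+1=\pm1$. Any invariant quadratic form $S$ on $\fg$ satisfies $2S(x,\alpha^\vee)=\alpha(x)S(\alpha^\vee)$, and so
\begin{equation}\label{shift}
S(\alpha^\vee+x)-S(x)=\varepsilon\,S(\alpha^\vee).
\end{equation}
The element $\alpha^\vee+x$ lies in an isotropy algebra, and $x$ lies in $\fh$. By Lemma \ref{sign}, the left side of \eqref{shift} is non-negative for $S=R$. This says that $\varepsilon(m_j-\bar m_j)\geq0$. By hypothesis $m_j-\bar m_j$ is non-zero and has the sign of $m_j$. So $\varepsilon$ is the sign of $m_j$, whatever the compensator. Taking $S=Q$ in \eqref{shift}, we see that Proposition \ref{crit} applies with $\kappa=|m_j|\,|\alpha^\vee|_j^2$.
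\end{proof}

There remain the endpoints of the interval. Here the inequalities between Killing forms become equalities, and we use the following observation.

\begin{lemma}\label{ideal}
Let $f\colon\fl\to\mathfrak s$ be a homomorphism of compact Lie algebras, with $\mathfrak s$ semisimple. Suppose that $B_\fl=B_{\mathfrak s}\circ f+B_\nu$ for some orthogonal $\fl$-module $\nu$. Then $f(\fl)$ is an ideal of $\mathfrak s$. Any ideal $\fl_1$ complementary to $\ker f$ is semisimple and acts trivially on $\nu$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the orthogonal complement of $f(\fl)=f(\fl_1)$ in $\mathfrak s$. As $\fl_1$-modules, $\fl$ is the sum of $\fl_1$ and a trivial module, while $\mathfrak s\cong\fl_1\oplus\mathfrak m$. So $B_{\mathfrak m}+B_\nu=0$ on $\fl_1$, and $\fl_1$ acts trivially on both $\mathfrak m$ and $\nu$. Thus $f(\fl_1)\cong\fl_1$ is an ideal of $\mathfrak s$.
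\end{proof}

\begin{proposition}\label{ends}
If $m_j\in\{0,h_j^\vee\}$ for all $j$ and the presentation is essential, then $\varphi_W(M)=0$.
\end{proposition}

\begin{proof}
Write $\fg'=\fg_+\oplus\fg_-$, where $\fg_+$ is the sum of the $\fg_j$ with $m_j=h_j^\vee$. Then $Q=B_{\fg_+}+R$, and $R=Q_0$ factors through $\fg/\fg'$. Let $\fl$ be either $\fh$ or an isotropy algebra $\fk$. By Lemma \ref{sign} the form $R$ is semidefinite on $\fl$, so
$$\fl^0=\{u\in\fl\mid R(u)=0\}$$
is an ideal containing $[\fl,\fl]$. The same lemma has the following consequence:
\begin{equation}\label{null}
\text{if $x\in\fh$, $y\in\fk$ and $x-y\in\fg'$, then $x\in\fh^0$ and $y\in\fk^0$.}
\end{equation}
Indeed, $0\geq R(x)=R(y)\geq0$.

On $\fh^0$ we have $B_{\fh^0}=B_\fh=B_{\fg_+}$. By Lemma \ref{ideal}, the projection of $\fh^0$ to $\fg_+$ is an ideal, and it is also the projection of $[\fh,\fh]$. Suppose that this ideal omits some $\fg_j\subset\fg_+$, and let $A\in\ft_j$ be a coroot. By \eqref{null}, any compensator $x$ lies in $\fh^0$, so its $\fg_j$-component is zero. Then $Q(A+x)-Q(x)=h_j^\vee|A|_j^2>0$, and we are done by Proposition \ref{crit}. So we may assume that $[\fh,\fh]$ projects onto $\fg_+$.

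Next let $\fk$ be the isotropy algebra of $p\in N$. By \eqref{iso} we have $B_{\fk^0}=B_{\fg_-}+B_\nu$ on $\fk^0$. By Lemma \ref{ideal}, the projection of $\fk^0$ to $\fg_-$ is an ideal $\mathfrak i_p$, which is also the projection of $[\fk,\fk]$. Moreover $\mathfrak i_p$ is the image of a semisimple ideal $\fk_1$ that acts trivially on the slice. If $\fk'$ is the isotropy algebra of a point in the slice, then $\fk_1\subset[\fk',\fk']\subset[\fk,\fk]$. So $\mathfrak i_p$ is constant on the slice. Being an ideal, it is also constant on orbits. Since $N$ is connected, it is independent of $p$.

Suppose that this ideal omits some $\fg_j\subset\fg_-$. Let $u\in\ft_j$ be a coroot, and consider $A=(0,u,0)$ in the presentation of Lemma \ref{double}. Let $(x,y,y)$ be a compensator, so that $(x,u+y,y)$ fixes some point $(g,p)$. Then $x=\operatorname{Ad}_g(u+y)$, and $y$ lies in the isotropy algebra $\fk$ of $p$. In particular $x-y\in\fg'$. By \eqref{null} we have $y\in\fk^0$, so the $\fg_j$-component of $y$ is zero. Therefore
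$$\widetilde Q(x,u+y,y)-\widetilde Q(x,y,y)=(B_\fg-Q)(u)=h_j^\vee|u|_j^2>0,$$
and we are again done by Proposition \ref{crit}.

In the remaining case, $\dim[\fh,\fh]\geq\dim\fg_+$, and $\dim[\fk,\fk]\geq\dim\fg_-$ for every isotropy algebra $\fk$. Since $H$ acts freely, $\fh\cap\fk=0$. Thus $\fg'=[\fh,\fh]+[\fk,\fk]$, and $\fg'\cdot p\subset\fh\cdot p$ at every point $p$. This is excluded, because the presentation is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a finite cover multiplies $\varphi_W$ by the degree, and preserves the conditions on $w_2$ and $p_1$. So we may replace $H$ by its identity component. By Proposition \ref{exist} we may then assume that $M$ has an essential presentation with a level. One of Propositions \ref{inside}, \ref{outside} and \ref{ends} applies.
\end{proof}

\section{Biquotients and quotients of cohomogeneity one manifolds}

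Recall that the cohomogeneity of an action is the codimension of its principal orbits. When it is small, the hypothesis on $G'$ can be dropped.

\begin{theorem}\label{cohom}
Let a compact connected Lie group $G$ act on a closed connected manifold $N$ with cohomogeneity $c$, and let $H\subset G$ be a closed subgroup which acts freely. Suppose that $M=N/H$ is spin, that $p_1(M)=0$ rationally, and that $\dim M>2c$. Then $\varphi_W(M)=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume that every $G'$-orbit lies in an $H$-orbit. Let $Z$ be the identity component of the centre of $G$. This torus acts on $M$. Since $G=ZG'$, its orbits are the images of the $G$-orbits, so it acts with cohomogeneity $c$. Its effective quotient therefore has dimension $\dim M-c>\frac12\dim M$. Such a torus has no faithful real representation of dimension $\dim M$, and so it has no fixed point in $M$. By the localization formula, all Pontryagin numbers of $M$ vanish.
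\end{proof}

\begin{proof}[Proof of Theorem \ref{stolz}]
For a biquotient of $L$, apply Theorem \ref{cohom} with $N=L$, $G=L\times L$ and $c=0$. If the subgroup acts freely only modulo the kernel of the action, first divide $G$ by that kernel. For the second class, apply it with $c=1$. The excluded dimensions $1$ and $2$ carry no Pontryagin numbers.
\end{proof}

\begin{remark}
Theorem \ref{main} also contains the vanishing theorem for bundles in \cite{St}. Let $P$ be a principal bundle over a closed connected manifold, with compact connected structure group $K$. Let $F$ be a closed connected $K$-manifold on which $K'$ acts non-trivially. Then $P\times_KF$ has the essential presentation in which $K\times K$ acts on $P\times F$ and $H$ is the diagonal.
\end{remark}

\begin{remark}
The proof uses only the group action and never the metric, so it leaves Stolz's conjecture open for general manifolds of positive Ricci curvature. For the manifolds considered here it gives more than the conjecture predicts. The fundamental group may be infinite, and the first Pontryagin class need only be torsion.
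\end{remark}

\end{document}
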